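\documentclass{article}
\usepackage{amssymb,amsmath}
\begin{document}
\title{On the sums of divisors and the chords of a parabola}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
{\Large Summarium}
\end{center}
{\small
Euler found that the sum $\sigma(n)$ of the divisors of $n$ obeys the law
\[
\sigma(n)=\sigma(n-1)+\sigma(n-2)-\sigma(n-5)-\sigma(n-7)
+\sigma(n-12)+\sigma(n-15)-\cdots,
\]
where a term $\sigma(0)$ is to be read as $n$. The usual proof first
establishes the pentagonal number theorem and then takes its logarithmic
derivative. Here the law is proved by adding up one finite set of numbers in
two ways. The numbers are, up to sign, the slopes of certain chords of the
parabola $y=n-x(3x-1)/2$. Collected at the ends of the chords, they give the
divisors not divisible by $3$. Collected where the chords meet the $x$-axis,
they give the divisors divisible by $3$ and the exceptional term $n$, with
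the opposite sign. The proof quotes no earlier result, and uses no power
series, partitions, differentiation or induction.\par}

\bigskip

1. For a positive integer $m$, let $\sigma(m)$ be the sum of its positive
divisors. We separate this sum into two parts,
\[
\sigma(m)=A(m)+B(m),
\]
where $A(m)$ collects the divisors not divisible by $3$, and $B(m)$ those
divisible by $3$. Thus $A(12)=1+2+4=7$ and $B(12)=3+6+12=21$.
We also put $\omega(x)=x(3x-1)/2$. Its values at the integers are the
pentagonal numbers $0,1,2,5,7,12,15,\ldots$, which come in the order
\begin{equation}\label{order}
\omega(0)<\omega(1)<\omega(-1)<\omega(2)<\omega(-2)<\cdots,
\end{equation}
because $\omega(-k)-\omega(k)=k$ and $\omega(k+1)-\omega(-k)=2k+1$.

\medskip

2. The law to be proved is the following. {\em For every positive integer $n$,
\[
\sigma(n)=\sum_{k\neq0}(-1)^{k-1}\sigma\bigl(n-\omega(k)\bigr),
\]
where $k$ runs over the nonzero integers, terms with negative argument are
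dropped, and $\sigma(0)$, if it occurs, is replaced by $n$.}
Fix $n$ from now on, and write $f(x)=n-\omega(x)$. With all its terms on one
side, the law reads
\begin{equation}\label{law}
\sum_{f(k)>0}(-1)^k\sigma(f(k))+\sum_{f(k)=0}(-1)^k n=0.
\end{equation}
Both sums are over integers $k$, and the second has at most one term.
For example, when $n=12$ the values of $f$ at $k=-2,-1,0,1,2,3$ are
$5,10,12,11,7,0$, and \eqref{law} says that $6-18+28-12+8-12=0$.

\medskip

3. Euler\footnote{L. Euler, {\em Observatio de summis divisorum} (E243),
Novi Comm. Acad. Sci. Petrop. \textbf{5} (1760), 59--74; translated by
J. Bell, arXiv:math/0411587. The sequel is E244, ibid., 75--83,
arXiv:math/0507201. For the history see J. Bell, {\em Euler and the
pentagonal number theorem}, arXiv:math/0510054.}
obtained the law by logarithmic differentiation of the pentagonal number
theorem
\begin{equation}\label{pnt}
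\prod_{m\geq1}(1-q^m)=\sum_{k=-\infty}^{\infty}(-1)^kq^{\omega(k)},
\end{equation}
which he assumed in his {\em Observatio} and proved in its sequel.
Short proofs of \eqref{pnt} have since been given by involutions on
partitions, by induction on a finite identity, and through Jacobi's triple
product.\footnote{For involutions: F. Franklin, C. R. Acad. Sci. Paris
\textbf{92} (1881), 448--450; D. M. Bressoud and D. Zeilberger, Amer. Math.
Monthly \textbf{92} (1985), 54--55. For the finite identity: D. Shanks, Proc.
Amer. Math. Soc. \textbf{2} (1951), 747--749. For the triple product:
G. E. Andrews, Proc. Amer. Math. Soc. \textbf{16} (1965), 333--334;
J.-M. Zhu, arXiv:2106.16156.}
Each of these proves a theorem about products or partitions, and a second
argument must then carry it over to divisors. The law can also be reached by
Liouville's arithmetical method, in which one first proves general identities
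involving an arbitrary function and then specializes
them.\footnote{J. V. Uspensky and M. A. Heaslet, {\em Elementary Number
Theory}, McGraw-Hill, 1939, Chapter XIII. I cite this chapter from memory.}

\medskip

4. The closest earlier work known to me is that of
Wilf,\footnote{H. S. Wilf, {\em The number-theoretic content of the Jacobi
triple product identity}, S\'em. Lothar. Combin. \textbf{42} (1999).}
who proves the triple product by reducing it to an elementary proposition of
number theory and verifying that proposition. I claim no novelty for putting
the arithmetic first, nor for the cancellation underlying \S\S\,8--9 below,
which corresponds to comparing coefficients in the logarithmic derivative of
the triple product. It is also an old idea that the chords of a parabola
display factorizations, as in the sieve of Matiyasevich and
Stechkin.\footnote{Yu. Matiyasevich and B. Stechkin, {\em A visual sieve for
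prime numbers}, Personal Journal of Yuri Matiyasevich, 1999. Multiplication
by means of a parabola goes back to M\"obius.}
What I have not met elsewhere is the double count of chords, which needs no
auxiliary theorem and has Euler's law itself as its outcome. The whole proof
is in \S\S\,5--9.

\medskip

5. For each integer $k$, mark the point $P_k=(k,f(k))$ on the parabola
$y=f(x)$. If $k$ and $l$ have opposite parity, then
\[
d=\frac{3(k+l)-1}{2}
\]
is a nonzero integer, and the line through $P_k$ and $P_l$ is
\begin{equation}\label{line}
y=f(k)-d\,(x-k)=f(x)-\tfrac32(x-k)(l-x).
\end{equation}
Indeed the two expressions agree on expansion; the first is linear, and the
second equals $f(x)$ at $x=k$ and $x=l$.

By a {\em chord} we shall mean a segment $P_kP_l$, with $k$ and $l$ of
opposite parity, whose line meets the $x$-axis at an integer. By \eqref{line},
this last condition says that $d$ divides $f(k)$. On every chord, give each
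end $P_j$ that lies strictly above the $x$-axis the {\em weight} $(-1)^j|d|$.
We shall compute the sum $W$ of all these weights in two ways.

\medskip

6. First collect the weights at each point $P_k$ above the axis. As $l$ runs
over the integers of parity opposite to $k$, the number $d$ runs once through
$1,-2,4,-5,7,-8,\ldots$, the integers congruent to $1$ modulo $3$. So $|d|$
runs once through the positive integers not divisible by $3$, and we get a
chord exactly when $|d|$ divides $f(k)$. Hence there are only finitely many
weights, and
\begin{equation}\label{first}
W=\sum_{f(k)>0}(-1)^kA(f(k)).
\end{equation}

\medskip

7. Now collect the weights chord by chord. If both ends of a chord are above
the axis, its two weights cancel. There remain the chords $P_kP_l$, with
$k<l$, having exactly one end above the axis. Such a chord has slope $-d$, so
its upper end is $P_k$ if $d>0$ and $P_l$ if $d<0$; in either case its weight
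is $(-1)^kd$. It meets the axis at an integer $u$ with $k\leq u\leq l$.
Writing $k=u-a$ and $l=u+b$, we see from \eqref{line} that
\begin{equation}\label{cross}
3ab=2f(u),
\end{equation}
and in particular $f(u)\geq0$. We group the remaining chords according to $u$.

\medskip

8. Suppose that $f(u)>0$. The chords belonging to $u$ then correspond exactly
to the solutions of \eqref{cross} in positive integers $a,b$ of opposite
parity, for each such solution gives a sloping segment with $(u,0)$ in its
interior. The weight is
\[
(-1)^{u+a}\,\frac{6u-1+3(b-a)}{2}.
\]
Thus, for $a$ odd and $b$ even, the chords given by $(a,b)$ and $(b,a)$
together weigh $-(-1)^u\cdot3(b-a)$. In summing $3(b-a)$ we may also admit the
solutions with $a$ and $b$ both even, since these contribute zero by symmetry.
The only condition left is that $b$ be even, say $b=2c$, and the sum becomes
\[
\sum_{3ac=f(u)}(6c-3a)=2B(f(u))-B(f(u))=B(f(u)),
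\]
because $3c$ and $3a$ each run through the divisors of $f(u)$ that are
divisible by $3$. (If there are none, all these sums are empty.) So the chords
belonging to $u$ have total weight $-(-1)^uB(f(u))$.

\medskip

9. Suppose that $f(u)=0$, so that $n=\omega(u)$ and $u\neq0$. Then $ab=0$,
and the chords belonging to $u$ are all the segments $P_uP_j$ with $j-u$ odd
and $\omega(j)<\omega(u)$. By \eqref{order}, these $j$ are
\[
-|u|+1,\quad -|u|+3,\quad\ldots,\quad |u|-1.
\]
There are $|u|$ of them, with mean $0$. The corresponding numbers
$d=(3(u+j)-1)/2$ all have the sign of $u$, and their mean is $(3u-1)/2$, so
the numbers $|d|$ add up to $u(3u-1)/2=n$. As $(-1)^j=-(-1)^u$, the total
weight is $-(-1)^un$. Together with \S\,8, this gives
\begin{equation}\label{second}
W=-\sum_{f(u)>0}(-1)^uB(f(u))-\sum_{f(u)=0}(-1)^un.
\end{equation}
Subtracting \eqref{second} from \eqref{first}, and recalling that
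$A+B=\sigma$, we obtain \eqref{law}. This proves the law for every $n$.

\medskip

10. To see the two counts at work, take $n=12$ again. Nine chords have an end
above the axis.
\[
\begin{array}{c|c|c|l}
k,\ l&f(k),\ f(l)&\textrm{weights}&\textrm{in the second count}\\ \hline
-2,\ -1&5,\ 10&+5,\ -5&\textrm{cancels}\\
-1,\ 0&10,\ 12&-2,\ +2&\textrm{cancels}\\
-1,\ 2&10,\ 7&-1,\ +1&\textrm{cancels}\\
0,\ 1&12,\ 11&+1,\ -1&\textrm{cancels}\\ \hline
-1,\ 8&10,\ -80&-10&u=0\\
-8,\ 1&-88,\ 11&-11&u=0\\ \hline
-2,\ 3&5,\ 0&+1&u=3\\
0,\ 3&12,\ 0&+4&u=3\\
2,\ 3&7,\ 0&+7&u=3
\end{array}
\]
The first count gives
\[
W=A(5)-A(10)+A(12)-A(11)+A(7)=6-18+7-12+8=-9.
\]
In the second, the chords through $u=0$ give $-21=-B(12)$, and those through
$u=3$ give $1+4+7=12$. The rule that $\sigma(0)$ be read as $n$ thus comes
from the familiar expression of a pentagonal number as the sum of an
arithmetic progression with difference $3$.

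\medskip

11. Finally, the identity \eqref{pnt} now follows from the law, a converse
which Euler points out in \S\,18 of the {\em Observatio}. Let $s$ be the series
on the right of \eqref{pnt}, and let $t=\sum_{m\geq1}\sigma(m)q^m$. The
equations \eqref{law}, taken for all $n$, say that
\[
st+q\frac{ds}{dq}=0.
\]
The product on the left of \eqref{pnt} satisfies the same equation, by
logarithmic differentiation. This equation determines each coefficient of a
formal power series, after the constant term, from the preceding ones. Since
the series and the product both have constant term $1$, they are equal.

\end{document}
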